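\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}}
\DeclareMathOperator{\Cone}{Cone}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{choice}[thm]{Choice}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The spectral Seidel isomorphism without shearing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Tanaka and Traynor: the generating family spectrum of a Legendrian with a compatible Lagrangian filling is the suspension spectrum of the filling modulo its boundary. The proof applies two flows and one excision to the ordinary difference function of the filling. It yields a homotopy equivalence of spaces before any stabilization.
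\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The invariants of a Legendrian submanifold constrain the topology of its Lagrangian fillings. The basic example is the Seidel isomorphism, which identifies a homology theory built from the Reeb chords of a Legendrian with the relative homology of a filling. For generating family homology this isomorphism is due to Sabloff and Traynor~\cite{ST}. Tanaka and Traynor~\cite{TT} refined generating family homology to a spectrum $C(\Lambda,f;\Sphere)$ and lifted the isomorphism to an equivalence of spectra.

Both proofs are modeled on wrapped Floer theory. One adds a Hamiltonian to the difference function of the filling so that Reeb chords become critical points, and then cuts the sublevel sets of this \emph{sheared} function into pieces. Since the statement of the theorem involves no Hamiltonian, one may ask:

\begin{ques}
Can the spectral Seidel isomorphism be read directly from the difference function of the filling?
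\end{ques}

We show that it can, and that the proof becomes much shorter.

\subsection{Main result}

Let $B$ be a smooth manifold, and let $\Lambda\subset J^1B$ be a closed Legendrian with a linear-at-infinity generating family $f\colon B\times\RR^N\to\RR$. The spectrum $C(\Lambda,f;\Sphere)$ is the $N$-fold desuspension of a quotient $\delta^{\le\omega}/\delta^{\le\epsilon}$ of sublevel sets of the difference function $\delta$ of $f$. For a filling $L$, we write $L_0$ for its compact part, so that $\partial L_0\cong\Lambda$. The definitions are recalled in Section~\ref{sec:background}, and the following is proved in Section~\ref{sec:proof}.

\begin{thm}[The Seidel isomorphism for spaces and spectra]\label{thm:main}
Every linearly-controlled filling $(L,F)$ of $(\Lambda,f)$ gives a pointed homotopy equivalence
\begin{equation}\label{eq:unstable}
\delta^{\le\omega}/\delta^{\le\epsilon}\;\simeq\;\Sigma^N(L_0/\Lambda),
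\end{equation}
and hence an equivalence of spectra
\begin{equation}\label{eq:stable}
C(\Lambda,f;\Sphere)\;\simeq\;\Sigma^\infty(L_0/\Lambda).
\end{equation}
\end{thm}

\begin{rem}
The equivalence~\eqref{eq:stable} is \cite[Theorem~1.12]{TT}, and our hypotheses are the same. Linear control is imposed there in the paragraph introducing the theorem and again in \cite[Assumption~5.1]{TT}. The manifold $B$ need not be compact, nothing is assumed connected or orientable, and the Reeb chords may be degenerate. The unstable equivalence~\eqref{eq:unstable} is a slight strengthening of their result.
\end{rem}

\begin{rem}[What is simplified]
The proof in~\cite{TT} occupies Sections 4 and 5 and Appendix C of that paper, and it draws on several deformation lemmas from~\cite{ST}. Two observations replace most of this work.
\begin{enumerate}
\item The unsheared difference function $\Delta$ satisfies $\partial_s\Delta=\Delta+O(1)$, where $s$ is the symplectization coordinate. So one explicit vector field pushes all of $\{\Delta\le0\}$, except the compact part of $L$, into the cylindrical end. This removes the shearing function and its estimates, the deformation of $F$ to a linear function, and the homotopy pushout of four prespectra with its cofibration and stabilization checks.
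\item The fundamental theorem of calculus writes $\Delta$ globally as $|p|^2-|q|^2$, where $(p,q)$ cuts out $L$ transversely. This removes both the Morse--Bott theory with boundary and the computation of the negative bundle of the Hessian.
\end{enumerate}
We take only definitions from~\cite{TT}. The other inputs are elementary differential topology and the textbook facts in Section~\ref{ssec:cones}.
\end{rem}

\subsection{An example}

\begin{ex}
Let $B$ be closed and let $f$ be a cubic in one fiber variable, independent of $B$, with two critical points. As noted in \cite[Section~1.2]{TT}, the Legendrian $B\sqcup B$ has a filling with $L_0\cong B\times[0,1]$. Here $N=1$ and $L_0/\Lambda\cong\Sigma(B_+)$, so the right side of~\eqref{eq:unstable} is $\Sigma^2(B_+)$. This agrees with the direct computation of the left side given there.
\end{ex}

\subsection{Context and earlier work}

Generating family homology, in the form refined by~\cite{TT}, was defined by Fuchs and Rutherford~\cite{FR}. The holomorphic curve version of Seidel's isomorphism is due to Ekholm~\cite{Ek} and Dimitroglou Rizell~\cite{DR}. The works closest to ours are~\cite{ST} and~\cite{TT}. We keep their central idea, that $L$ appears as a critical submanifold of index $N$ for a difference function. Their proofs also use, for the sheared function, the fact that the downward gradient points away from the cylindrical end at positive levels.

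There is a parallel theory for sheaves. Li~\cite{Li1,Li2} embeds local systems on a filling fully faithfully into sheaves microsupported on its boundary, and Courte and Shende~\cite{CS} study the sheaves of spectra attached to generating families. We use no sheaf theory.

Our individual tools are classical. The formula for $\Delta$ is Hadamard's lemma, as in the usual proof of the Morse lemma \cite[\S2]{Mi}. The length estimate in Lemma~\ref{lem:deform} is \L ojasiewicz's argument~\cite{Lo}. Retracting onto an exit set, as in Proposition~\ref{prop:exit}, is Wa\.zewski's principle, familiar from Conley index theory~\cite{Co}.

\section{Generating families, spectra, and fillings}\label{sec:background}

\subsection{The generating family spectrum}

Let $f(x,\eta)$ be a smooth function on $B\times\RR^N$ for which $0$ is a regular value of $\partial_\eta f$, and put $\Sigma_f=\{\partial_\eta f=0\}$. We say that $f$ \textbf{generates} an embedded Legendrian $\Lambda\subset J^1B$ if $(x,\eta)\mapsto(x,\partial_xf,f)$ is a diffeomorphism $\Sigma_f\to\Lambda$. Generating an embedded Lagrangian in $T^*B$ is defined in the same way, using $(x,\eta)\mapsto(x,\partial_xf)$. The family is \textbf{linear-at-infinity} if, possibly after a fiber-preserving diffeomorphism, it agrees outside a compact set with a nonzero linear function of $\eta$.

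\begin{notation}[$Z$, $\delta$, $h^{\le a}$]
The \textbf{difference function} of $f$ is
\[
\delta\colon Z=B\times\RR^N\times\RR^N\to\RR,\qquad
\delta(x,\eta,\tilde\eta)=f(x,\tilde\eta)-f(x,\eta).
\]
For any function $h$ we write $h^{\le a}=\{h\le a\}$, allowing $a=\infty$.
\end{notation}

The positive critical values of $\delta$ are the lengths of the Reeb chords of $\Lambda$.

\begin{choice}[$\epsilon$, $\omega$]\label{choice:levels}
Fix $0<\epsilon<\omega<\infty$ so that every positive critical value of $\delta$ lies in $(\epsilon,\omega)$.
\end{choice}

In \cite[Definition~3.1]{TT}, the \textbf{generating family spectrum} is given by the space $X_N=\delta^{\le\omega}/\delta^{\le\epsilon}$, the corresponding quotients $X_{N+1},X_{N+2},\dots$ for the successive stabilizations of $f$, and homotopy equivalences $\Sigma X_i\to X_{i+1}$ (see Remark~\ref{rem:structure}). In other words,
\begin{equation}\label{eq:spectrum}
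C(\Lambda,f;\Sphere)\simeq\Sigma^{-N}\Sigma^\infty\bigl(\delta^{\le\omega}/\delta^{\le\epsilon}\bigr).
\end{equation}

\subsection{Fillings}

A \textbf{Lagrangian filling} of $\Lambda$ is a properly embedded Lagrangian $L$ in the symplectization $\RR_s\times J^1B$ that is empty for $s\ll0$ and equals $[0,\infty)\times\Lambda$ for $s\ge0$. The map $(s,x,y,z)\mapsto(e^s,x;z,e^sy)$ identifies the symplectization with $T^*(\RR_{>0}\times B)$, so it makes sense for a family to generate $L$. We use $s$ rather than $t=e^s$ as the coordinate on the base. In this coordinate, the definition of~\cite{TT} reads as follows.

\begin{defn}\label{defn:filling}
Let $F\colon\RR\times B\times\RR^N\to\RR$ generate $L$. The pair $(L,F)$ is a \textbf{linearly-controlled filling} of $(\Lambda,f)$ if there are a nonzero linear function $A$, a number $s_-<0$, and a compact set $K\subset B\times\RR^N$ with
\[
F(s,x,\eta)=
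\begin{cases}
e^sf(x,\eta)&\text{if } s\ge0,\\
e^sA(\eta)&\text{if } s\le s_- \text{ or } (x,\eta)\notin K.
\end{cases}
\]
\end{defn}

\begin{notation}[$L_r$]
For $r\ge0$, put $L_r=L\cap\{s\le r\}$. This is compact, since it corresponds to a closed subset of $[s_-,r]\times K$. It is $L_0$ with the collar $[0,r]\times\Lambda$ attached, so $(L_r,\partial L_r)\cong(L_0,\Lambda)$.
\end{notation}

\subsection{Mapping cones}\label{ssec:cones}

For a pair $(X,Y)$, let $\Cone(X,Y)$ be $X$ with the unreduced cone on $Y$ attached, based at the cone point. When $Y=\emptyset$, both $\Cone(X,Y)$ and $X/Y$ mean $X$ with a disjoint basepoint. The following maps are pointed homotopy equivalences; see \cite[Chapters~4 and~5]{tD}.
\begin{enumerate}
\item[(C1)] The map of cones induced by a map of pairs that is a homotopy equivalence on both members.
\item[(C2)] The excision map $\Cone(U,U\setminus S)\to\Cone(X,X\setminus S)$, when $X$ is metrizable and $U$ is a neighborhood of a closed set $S\subset X$.
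\item[(C3)] The collapse $\Cone(X,Y)\to X/Y$, when $Y\subset X$ is a closed cofibration.
\end{enumerate}

\section{The unsheared difference function}\label{sec:difference}

From now on we fix a linearly-controlled filling $(L,F)$ of $(\Lambda,f)$.

\begin{notation}[$E$, $\Delta$, $P$]
On $E=\RR\times Z$, define
\[
\Delta(s,x,\eta,\tilde\eta)=F(s,x,\tilde\eta)-F(s,x,\eta),
\qquad P=\Delta^{\le0}.
\]
For $s\ge0$ we have $\Delta=e^s\delta$, so
\begin{equation}\label{eq:product}
P\cap\{s\ge0\}=[0,\infty)\times\delta^{\le0}.
\end{equation}
We identify $L$ with the submanifold $\{(s,x,\eta,\eta):(s,x,\eta)\in\Sigma_F\}$ of $E$. It lies in $\{\Delta=0\}$.
\end{notation}

\subsection{A global normal form}

\begin{lem}\label{lem:normal}
The critical set of $\Delta$ is $L$. There is a smooth map $(p,q)\colon E\to\RR^N\times\RR^N$, having $0$ as a regular value and $L$ as its zero set, such that
\[
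\Delta=|p|^2-|q|^2.
\]
\end{lem}

\begin{proof}
A point is critical exactly when $(s,x,\eta)$ and $(s,x,\tilde\eta)$ both lie in $\Sigma_F$ and have the same image in the cotangent bundle. Since $\Sigma_F$ embeds there, this forces $\eta=\tilde\eta$.

Next, put
\[
v=\tilde\eta-\eta,\qquad w=\int_0^1\partial_\eta F(s,x,\eta+\lambda v)\,d\lambda,
\]
so that $\Delta=\langle v,w\rangle$. The map $v$ is a submersion, and the restriction of $w$ to $\{v=0\}$ is $\partial_\eta F$. Hence $0$ is a regular value of $(v,w)$, with preimage $L$. Take $p=(w+v)/2$ and $q=(w-v)/2$.
\end{proof}

\subsection{Gradient estimates}

\begin{choice}[Metrics]
Give $Z$ the product $g$ of a complete metric on $B$ and the Euclidean metric on $\RR^{2N}$. Give $E$ the metric $ds^2+e^{2s}g$.
\end{choice}

The second metric is also complete, since $s$ is bounded along any path of finite length.

\begin{lem}\label{lem:estimates}
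With these metrics, the following hold.
\begin{enumerate}
\item $|\nabla\delta|\ge|A|$ outside a compact subset of $Z$, and $|\nabla\Delta|\ge|A|$ on $\{s\le1\}$ outside a compact subset.
\item $\partial_s\Delta-\Delta$ is bounded on $E$ and vanishes for $s\ge0$.
\item For $h=\Delta$ or $h=\delta$, every critical point of value $0$ has a neighborhood on which $|\nabla h|^2\ge c|h|$ for some $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Unless $s\ge s_-$ and both $(x,\eta)$ and $(x,\tilde\eta)$ lie in $K$, one of $\partial_\eta\Delta$ and $\partial_{\tilde\eta}\Delta$ equals $\pm e^sA$. This covector has norm $|A|$. Setting $s=0$ gives the claim for $\delta$.

(2) The function $\partial_sF-F$ vanishes for $s\ge0$ and is supported in the compact set $[s_-,0]\times K$.

(3) Near a point of $L$ the map $\Psi=(p,q)$ is a submersion, so the adjoint $(d\Psi)^*$ is injective. As $\nabla\Delta=2(d\Psi)^*(p,-q)$, we get
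\[
|\nabla\Delta|^2\ge c\,(|p|^2+|q|^2)\ge c\,|\Delta|
\]
near that point. On $\{s=0\}$ we have $|\nabla\Delta|^2=\delta^2+|\nabla\delta|^2$. So a critical point of $\delta$ of value $0$ is a critical point of $\Delta$, and near it $|\nabla\delta|^2\ge c|\delta|-\delta^2\ge\frac c2|\delta|$.
\end{proof}

\subsection{Sublevel sets}

The downward gradient flow now gives three homotopy equivalences. The version of the deformation lemma that we need is proved in Appendix~\ref{app:morse}.

\begin{prop}\label{prop:down}
The inclusions $\delta^{\le0}\subset\delta^{\le\epsilon}$, $\delta^{\le\omega}\subset Z$, and $P\subset E$ are homotopy equivalences.
\end{prop}

\begin{proof}
For the first two, apply Lemma~\ref{lem:deform} to $\delta$ with $(a,b)=(0,\epsilon)$ and with $(a,b)=(\omega,\infty)$. Its hypotheses hold by Choice~\ref{choice:levels} and Lemma~\ref{lem:estimates}.

For the third, let $M=\{s\le0\}\subset E$. By~\eqref{eq:product}, shrinking positive values of $s$ to $0$ deformation retracts $(E,P)$ onto $(M,P\cap M)$. Along $\partial M$ the $s$-component of $-\nabla\Delta$ is $-\Delta$, so $-\nabla\Delta$ points into $M$ wherever $\Delta>0$. By Lemmas~\ref{lem:normal} and~\ref{lem:estimates}, we may therefore apply Lemma~\ref{lem:deform} to $\Delta|_M$ with $(a,b)=(0,\infty)$.
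\end{proof}

\section{Proving the Seidel isomorphism (Theorem~\ref{thm:main})}\label{sec:proof}

The plan is to compute the cone of the pair $(P,P\setminus L_1)$ in two ways. We already know that $P\simeq E\simeq Z$, and a flow will show that $P\setminus L_1\simeq\delta^{\le0}$. This gives the left side of~\eqref{eq:unstable}. Excision to a neighborhood of $L_1$ gives the right side.

\subsection{Flowing to the cylindrical end}

\begin{prop}\label{prop:exit}
The space $P\setminus L_1$ deformation retracts onto $\{2\}\times\delta^{\le0}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:estimates}(2), we can fix $m>\sup|\partial_s\Delta-\Delta|$. Choose a smooth function $\mu\colon\RR\to[0,m]$ that equals $m$ for $s\le0$, is positive for $s<1$, and vanishes for $s\ge1$. Define
\[
V=\partial_s-\mu(s)\,\frac{\nabla\Delta}{|\nabla\Delta|^2},
\]
read as $\partial_s$ where $s\ge1$. By Lemma~\ref{lem:normal}, this vector field is smooth on $E\setminus L_1$. It satisfies
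\begin{align}
d\Delta(V)&<\Delta&&\text{where } s<1,\label{eq:falls}\\
ds(V)&\ge1&&\text{where } \Delta\le-m.\label{eq:moves}
\end{align}
Indeed, $d\Delta(V)=\partial_s\Delta-\mu$, and $\mu>|\partial_s\Delta-\Delta|$ for $s<1$. This gives~\eqref{eq:falls}. Where $\Delta\le-m$ we have $ds(\nabla\Delta)=\partial_s\Delta<0$, which gives~\eqref{eq:moves}.

Consider a forward trajectory, with time parameter $\tau$, that starts in $P\setminus L_1$ with $s<1$. While $s<1$, the quantity $e^{-\tau}\Delta$ strictly decreases by~\eqref{eq:falls}. So the trajectory stays in $P$, and after an initial time interval it satisfies $\Delta\le-\kappa e^\tau$ for some $\kappa>0$.

We claim that it reaches $\{s=1\}$. Suppose not. The closed set $\{s\le1,\ \Delta\le-\kappa\}$ contains no critical point of $\Delta$, so $V$ is bounded on it by Lemma~\ref{lem:estimates}(1). By completeness, the trajectory exists for all $\tau\ge0$. Then eventually $\Delta\le-m$, and~\eqref{eq:moves} forces $s\to\infty$, a contradiction.

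On $\{s\ge1\}$ the forward flow is translation in $s$, which preserves $P\setminus L_1$ by~\eqref{eq:product}. Thus the trajectory of each $y\in P\setminus L_1$ meets $\{s=2\}$ at a unique time $\sigma(y)$, and stays in $P\setminus L_1$ on the way. (If $s(y)>2$, then $\sigma(y)=2-s(y)$ is negative.) The intersection is transverse, so $\sigma$ is continuous. Flowing $y$ for time $\lambda\sigma(y)$, with $0\le\lambda\le1$, is the required deformation retraction.
\end{proof}

\subsection{Excision near the filling}

\begin{prop}\label{prop:excision}
There is a pointed homotopy equivalence
\[
\Cone(P,P\setminus L_1)\simeq\Sigma^N(L_0/\Lambda).
\]
\end{prop}

\begin{proof}
Let $\pi$ be the projection of a tubular neighborhood of $L\subset E$ onto $L$. By Lemma~\ref{lem:normal}, the map $(\pi,p,q)$ to $L\times\RR^N\times\RR^N$ is the identity on $L$ and has invertible differential along $L$. So it is an open embedding near the compact set $L_2$. For a small closed ball $D\subset\RR^N$ about $0$, it identifies a neighborhood $T$ of $L_1$ in $E$ with $L_2\times D\times D$. In these coordinates
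\[
U:=P\cap T=\{|p|\le|q|\},\qquad L_1=L_1\times\{0\}\times\{0\}.
\]
By (C2), $\Cone(P,P\setminus L_1)\simeq\Cone(U,U\setminus L_1)$.

Let $H=L_2\times\{0\}\times D$. On $U$, the equation $q=0$ forces $p=0$. Hence shrinking $p$ to $0$ deformation retracts the pair $(U,U\setminus L_1)$ onto $(H,H\setminus L_1)$. In turn, $H\setminus L_1$ deformation retracts onto
\[
\partial H\cong(L_2\times\partial D)\cup(\partial L_2\times D).
\]
Over $L_1$, push radially outward in $D$. Over the collar $[1,2]\times\Lambda$, push outward in $[1,2]\times D$ along the rays from $(1,0)$. These two rules agree over $\partial L_1$. By (C1) and (C3),
\[
\Cone(U,U\setminus L_1)\simeq H/\partial H\cong(L_2/\partial L_2)\wedge(D/\partial D)\cong\Sigma^N(L_0/\Lambda).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $j\colon Z\to E$ be the inclusion of the slice $\{s=2\}$, which is a homotopy equivalence. By Propositions~\ref{prop:down} and~\ref{prop:exit}, each map of pairs in
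\[
(\delta^{\le\omega},\delta^{\le\epsilon})
\hookleftarrow(\delta^{\le\omega},\delta^{\le0})
\xrightarrow{\ j\ }(E,P\setminus L_1)
\hookleftarrow(P,P\setminus L_1)
\]
is a homotopy equivalence on both members. The inclusion $\delta^{\le\epsilon}\subset\delta^{\le\omega}$ is a cofibration, because the regular level set $\delta^{-1}(\epsilon)$ has a collar. So (C3), (C1), and Proposition~\ref{prop:excision} give
\[
\delta^{\le\omega}/\delta^{\le\epsilon}
\simeq\Cone(\delta^{\le\omega},\delta^{\le\epsilon})
\simeq\Cone(P,P\setminus L_1)
\simeq\Sigma^N(L_0/\Lambda).
\]
This is~\eqref{eq:unstable}. Applying $\Sigma^{-N}\Sigma^\infty$ and using~\eqref{eq:spectrum} gives~\eqref{eq:stable}. \qed

\appendix

\section{A deformation lemma from Morse theory}\label{app:morse}

This is the standard deformation lemma, in a form that allows the lower level to be critical.

\begin{lem}\label{lem:deform}
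Let $h$ be a smooth function on a complete Riemannian manifold $M$, possibly with boundary, and let $-\infty<a<b\le\infty$. Assume that:
\begin{enumerate}
\item $|\nabla h|$ is bounded away from zero outside a compact set;
\item $h$ has no critical value in $(a,b]$, and every critical point of value $a$ has a neighborhood on which $|\nabla h|^2\ge c|h-a|$ for some $c>0$;
\item $-\nabla h$ points strictly into $M$ at each boundary point where $h>a$.
\end{enumerate}
Then $h^{\le b}$ deformation retracts onto $h^{\le a}$, by a homotopy that does not increase $h$.
\end{lem}

\begin{proof}
We may take $a=0$. By (1), (2), and compactness, there is a single $c>0$ such that $|\nabla h|^2\ge c\min\{h,1\}$ on $\{0\le h\le b\}$. On $\{0<h\le b\}$, the flow of $-\nabla h/|\nabla h|^2$ lowers $h$ at unit rate and has speed at most $(c\min\{h,1\})^{-1/2}$. By (3) and completeness, it can be followed down to any positive level.

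For $0<u<\min\{b,1\}$, define a continuous map $R_u\colon h^{\le b}\times[0,1]\to h^{\le b}$ as follows. If $h(y)\le u$, put $R_u(y,\lambda)=y$. Otherwise, flow $y$ down to the level $\max\{u,(1-\lambda)h(y)\}$. The part of any trajectory below level $u$ has length at most
\[
\int_0^u(cr)^{-1/2}\,dr=2\sqrt{u/c}.
\]
So $R_u$ and $R_{u'}$ are everywhere within $2\sqrt{u/c}$ of each other when $u'<u$. The maps $R_u$ therefore converge uniformly as $u\to0$, and their limit is the required deformation retraction.
\end{proof}

\begin{rem}[The structure maps]\label{rem:structure}
That the maps $\Sigma X_i\to X_{i+1}$ are homotopy equivalences is part of the construction of the spectrum in~\cite{TT}. For completeness, here is a version of their argument. The difference function $h$ of a stabilization of $f$ is $\delta$ plus a nondegenerate quadratic form in new variables, so it satisfies (1) and has the same critical values as $\delta$. The next difference function is $k=h+\alpha^2-\beta^2$. Let $I$ be the interval $\{\beta^2\le\omega-\epsilon\}$. Shrink $\alpha$ to $0$, apply Lemma~\ref{lem:deform} to $h$ with $(a,b)=(\omega,\infty)$, and push $\beta$ into $I$. This deformation retracts $(k^{\le\omega},k^{\le\epsilon})$ onto $(h^{\le\omega}\times I,S)$, where $S$ is the subset $\{h\le\epsilon+\beta^2\}$. The structure map is induced by the identity of $h^{\le\omega}\times I$ and the inclusion
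\[
S_0=(h^{\le\epsilon}\times I)\cup(h^{\le\omega}\times\partial I)\subset S.
\]
In both $S_0$ and $S$, increasing $|\beta|$ deformation retracts each half $\{\pm\beta\ge0\}$ onto a copy of $h^{\le\omega}$. In both, the halves meet along $h^{\le\epsilon}\times\{0\}$, which is collared because $\epsilon$ is a regular value. By homotopy invariance of pushouts along cofibrations, $S_0\subset S$ is a homotopy equivalence. Now apply (C1) and (C3).
\end{rem}

\end{document}
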